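\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\sc The sharp threshold for spatial chaos\\ in lattice Nagumo equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Nagumo equation on a finite network or on $\Z^N$ has the largest possible set of equilibria. For weak coupling, the equilibria are known to correspond to all words in three letters. We show that this correspondence persists, together with uniform hyperbolicity, up to the coupling at which a single-site defect in a homogeneous background ceases to exist. It never returns at stronger coupling. In one dimension this identifies the horseshoe locus and the maximal entropy locus of a three-parameter family of cubic H\'enon maps. The proofs use no computer assistance.
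\end{abstract}

\section{Introduction}

The subject of this paper is the set of equilibria of the Nagumo equation
\begin{equation}\label{eq:lde}
\dot u_i=d[\Delta u]_i+g(u_i;a),\qquad [\Delta u]_i=\sum_{j\in V}w_{ij}(u_j-u_i),
\end{equation}
on a network with vertex set $V$ and weights $w_{ij}\ge0$. Here $d>0$ and $g(u;a)=u(1-u)(u-a)$ with $0<a<1$. At $d=0$ every word in $\{0,a,1\}^V$ is an equilibrium, and all these patterns survive for small $d$. On a lattice this is called spatial chaos. We ask for exactly which values of $d$ it occurs.

\paragraph{Spatial chaos}
Keener \cite{K} found a horseshoe among the equilibria of the weakly coupled chain and related it to propagation failure. Chow and Shen \cite{CS} developed this further, and MacKay and Sepulchre \cite{MS} treated general networks by continuation from $d=0$. Stehl\'ik \cite{St} obtained $3^n$ equilibria on graphs with $n$ vertices under an explicit smallness condition on $d$. Most recently, Hesoun, Stehl\'ik and Volek \cite{HSV} proved that, for small diffusion, the equilibria of the chain are conjugate to the full shift on three symbols, and determined their stability.

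All these conditions are sufficient ones. For the chain with $a=\frac12$, the end of the three-letter coding was located with the help of numerics by Alfimov, Brazhnyi and Konotop \cite{ABK}, who worked with the equivalent discrete nonlinear Schr\"odinger equation. We know of no sharp result for higher-dimensional lattices or general graphs. It is not even evident that there is a single threshold, since the dependence on $d$ need not be monotone. For instance, fronts involving periodic patterns can vanish and then return as $d$ grows \cite{HMSS}.

\paragraph{Horseshoes}
On $\Z$ the equilibria are the bounded orbits of a cubic H\'enon map, so our question concerns the boundary of the horseshoe locus. Bedford and Smillie \cite{BS} proved that a real polynomial diffeomorphism of maximal entropy is either hyperbolic or has a quadratic tangency. This does not describe the locus in parameter space. For the quadratic family, Arai and Ishii \cite{AI} proved with computer assistance that the locus is bounded by a graph over the Jacobian. These methods are planar and do not apply to $\Z^N$ with $N\ge2$.

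\paragraph{Two vertices}
A complete answer is known for the system
\begin{equation}\label{eq:two}
2d(v-u)+g(u;a)=0,\qquad 2d(u-v)+g(v;a)=0,
\end{equation}
which describes two-periodic equilibria. Hupkes, Morelli and Stehl\'ik \cite[Prop.~3.1]{HMS} showed that it has nine distinct real roots if and only if $d<d_-(a)$, for a continuous function with
\begin{equation}\label{eq:dminus}
d_-(\tfrac12)=\tfrac1{24},\qquad d_-(a)=\tfrac18a^2+\tfrac1{32}a^4+O(a^5)\quad(a\downarrow0).
\end{equation}
Their key observation is that the coupling cancels when the equations are added. The roots are therefore confined to the $d$-independent curves $g(u)+g(v)=0$, which they analyse by reflecting the cubic in its inflection point. They also rule out standing fronts by exhibiting values that such a front must skip. We carry these ideas over to arbitrary networks.

\paragraph{Defects}
For $a\le\frac12$ we show that everything is decided by the pattern with one low site in a high background. In \S\ref{sec:below} we use this defect to produce, at every site, two values that no equilibrium can take. These values keep $3^n$ real equilibria apart, and B\'ezout's theorem then forces all of them to be nondegenerate. No estimate of the Jacobian is needed, which is why the argument reaches the exact threshold.

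In \S\ref{sec:above} we prove the converse. If all complex equilibria are real, a fixed point argument in the upper half-plane yields a pattern with one low site. The cancellation and the reflection from \cite{HMS} then show that its background lies on the decreasing branch of the cubic, so that it is a defect.

\paragraph{Remaining questions}
For $N\ge2$ we show that conjugacy to the full shift fails beyond the threshold, but not that the entropy drops. We also prove only continuity of the threshold in the parameters, and not the piecewise analyticity that \cite{AI} would suggest.

\section{Main Results}\label{sec:mr}

We take $w_{ii}=0$, write $D_i=\sum_jw_{ij}$ and $D=\max_iD_i$, and impose one of the following conditions. Neither requires symmetric weights.
\begin{itemize}
\item[(HF)] The set $V$ has $n$ elements, with $2\le n<\infty$. Every vertex can be reached from every other along edges of positive weight, and $\sum_jw_{ji}=D_i$ for all $i$.
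\item[(HL)] We have $V=\Z^N$, the weight $w_{ij}$ depends only on $j-i$, and the set $\{k:w_{0k}>0\}$ is finite and generates the group $\Z^N$.
\end{itemize}
An \emph{equilibrium} is a bounded real solution of
\begin{equation}\label{eq:stat}
d\Delta u+g(u;a)=0,
\end{equation}
and a \emph{complex equilibrium} is a bounded solution with values in $\mathbb C$. By the maximum principle, equilibria take values in $[0,1]$. We write
\[
J(u)=d\Delta+\mathrm{diag}\big(g'(u_i;a)\big)
\]
and call $u$ \emph{stable} if the spectrum of $J(u)$ on $\ell^\infty(V)$ lies in the open left half-plane.

Suppose that $a\le\frac12$, and let
\[
\mu=\tfrac13\big(1+a+\sqrt{1-a+a^2}\big)
\]
be the point at which $g$ has its local maximum. A \emph{barrier at $i$} is a vector $U\in[0,1]^V$ with
\begin{equation}\label{eq:barrier}
0<U_i<a,\qquad U_j\ge\mu\quad(j\ne i),\qquad d\Delta U+g(U;a)\le0 .
\end{equation}
A barrier that solves \eqref{eq:stat} is called a \emph{defect}. We define
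\begin{equation}\label{eq:dstar}
d_*(a)=\min_{i\in V}\,\sup\{d>0:\text{there is a barrier at }i\}.
\end{equation}
The substitution $(u,a)\mapsto(1-u,1-a)$ preserves \eqref{eq:lde}, so for $a>\frac12$ we put $d_*(a)=d_*(1-a)$.

\begin{thm}[see \S\ref{sec:proofs}]\label{thm:fin}
Assume (HF) and fix $0<a<1$.
\begin{itemize}
\item[(i)] For $0<d<d_*(a)$ there are exactly $3^n$ equilibria, all with invertible $J$. They form analytic branches $u^\sigma(d)$ with $u^\sigma(0)=\sigma\in\{0,a,1\}^V$, and $u^\sigma$ is stable if and only if $\sigma\in\{0,1\}^V$.
\item[(ii)] For $d\ge d_*(a)$ there are fewer than $3^n$ equilibria. For $d>d_*(a)$ some complex equilibrium is not real.
\item[(iii)] For every $d>0$ there are at most $2^n$ stable equilibria.
\end{itemize}
\end{thm}

On the lattice we give the set $\mathcal E$ of equilibria the topology of pointwise convergence. We call $u$ $L$-periodic if it is invariant under $L\Z^N$.

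\begin{thm}[see \S\ref{sec:proofs}]\label{thm:lat}
Assume (HL) and fix $0<a<1$.
\begin{itemize}
\item[(i)] For $0<d<d_*(a)$ every complex equilibrium is real, and there is a homeomorphism
\[
\{0,a,1\}^{\Z^N}\to\mathcal E,\qquad\sigma\mapsto u^\sigma,
\]
that commutes with translations. The operators $J(u^\sigma)$ have uniformly bounded inverses on $\ell^\infty$, and $u^\sigma$ is stable if and only if $\sigma$ does not contain the letter $a$.
\item[(ii)] For $d>d_*(a)$ and all large $L$, some $L$-periodic complex equilibrium is not real, and there are fewer than $3^{L^N}$ $L$-periodic equilibria. In particular, $\mathcal E$ is not conjugate to the full shift on three symbols.
\item[(iii)] For $d=d_*(a)$ the operators $J(u)$, $u\in\mathcal E$, do not have uniformly bounded inverses.
\end{itemize}
\end{thm}

The next result locates the threshold. It shows that, for a given maximal degree, no network sustains the full set of equilibria longer than the two-vertex system \eqref{eq:two}.

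\begin{prop}[see \S\ref{sec:proofs}]\label{prp:bnd}
Assume (HF) or (HL) and let $0<a\le\frac12$.
\begin{itemize}
\item[(i)] Every vertex carries a defect if and only if $d\le d_*(a)$.
\item[(ii)] We have $\frac14a^2\le D\,d_*(a)\le2d_-(a)$. The first inequality is strict if the weights are symmetric.
\item[(iii)] The threshold depends continuously on $a$ and on the values of the positive weights.
\end{itemize}
\end{prop}

By \eqref{eq:dminus} we thus have $Dd_*(a)=\frac14a^2+O(a^4)$, uniformly over all networks. The lower bound in (ii) is what an estimate of Keener's type gives. For the standard chain with $a=\frac12$ it reads $d_*\ge\frac1{32}$. The barrier with $U_0=\frac14$, $U_{\pm1}=\frac{19}{20}$ and $U_j=1$ elsewhere already gives $d_*\ge\frac1{30}$.

On the standard lattice $\Z^N$ with $a=\frac12$, the substitution
\[
\phi_j=(-1)^{j_1+\dots+j_N}\sqrt{\omega+4N}\,(2u_j-1),\qquad d=\frac1{4(\omega+4N)},
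\]
turns \eqref{eq:stat} into $-\Delta\phi+\omega\phi=\phi^3$. Theorem~\ref{thm:lat} therefore also gives the exact range of the three-letter coding for real standing waves of the discrete nonlinear Schr\"odinger equation. The value $\omega\approx3.4533$ reported in \cite{ABK} for $N=1$ corresponds to $d\approx0.03354$.

Finally, consider a map $(x,y)\mapsto(p(x)-by,x)$ with $b>0$, where $p$ is a real cubic with positive leading coefficient. If it has three distinct real fixed points, it is affinely conjugate to
\[
f_{a,b,d}(u,v)=\big((1+b)u-d^{-1}g(u;a)-bv,\;u\big).
\]
The orbits of this map solve \eqref{eq:stat} on $\Z$ with $w_{j,j+1}=1$ and $w_{j,j-1}=b$. We write $d_*(a,b)$ for the corresponding threshold.

\begin{cor}[see \S\ref{sec:proofs}]\label{cor:henon}
The bounded real orbits of $f_{a,b,d}$ form a hyperbolic set conjugate to the full $3$-shift if and only if $d<d_*(a,b)$. The real map has topological entropy $\log3$ if and only if $d\le d_*(a,b)$.
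\end{cor}

In this family the horseshoe locus is hence an open cell, and its closure is the maximal entropy locus.

\section{Equilibria below the threshold}\label{sec:below}

From now on we assume $a\le\frac12$ and write $g(u)=g(u;a)$. In terms of the inflection point $\bar u=\frac13(1+a)\ge a$ we have
\begin{equation}\label{eq:centred}
g(\bar u+x)=\beta+\alpha x-x^3,
\end{equation}
with
\[
\alpha=\tfrac13(1-a+a^2),\qquad\beta=\tfrac1{27}(1+a)(2-a)(1-2a)\ge0.
\]

Under (HL), the $L$-periodic solutions are the solutions on the torus $\T_L=(\Z/L\Z)^N$ with the induced weights. This network satisfies (HF) for $L\ge2$. In this section the \emph{finite network} is $V$ under (HF) and any $\T_L$ under (HL), and $n$ is its number of vertices.

We repeatedly use B\'ezout's theorem in the following form \cite{CLO}. A system of $n$ equations
\[
u_i^3=(\text{polynomial of degree at most two in }u_1,\dots,u_n)
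\]
has exactly $3^n$ complex solutions, counted with multiplicity, and they depend continuously on the coefficients. A solution has multiplicity one if and only if the Jacobian is invertible there. A polynomial is called \emph{reduced} if it has degree at most two in each variable. The reduced monomials form a basis of the quotient algebra of such a system.

Throughout this section we fix $0<d<d_*(a)$. The two results we need are as follows.

\begin{prop}[see \S\ref{sec:count}]\label{prp:count}
There exist $0<\delta\le1$ and numbers $0<s_i<a<t_i<1$, independent of $L$ under (HL), with the following properties. Write
\[
I_i^0=(-1,s_i),\quad I_i^a=(s_i,t_i),\quad I_i^1=(t_i,2),\quad B_\sigma=\prod_iI_i^{\sigma_i},
\]
and let $0\le d'\le d$.
\begin{itemize}
\item[(i)] Let $F:\R^n\to\R^n$ be a polynomial map of degree at most two with $\norm{F}_\infty\le\delta$ on $[-1,2]^n$. On the finite network, the system
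\[
d'\Delta u+g(u)+F(u)=0
\]
has exactly one solution in each $B_\sigma$. These solutions are simple, and there are no other complex solutions.
\item[(ii)] Every equilibrium $x$ of the finite network with coupling $d'$ satisfies $\norm{J(x)^{-1}}_\infty\le2/\delta$.
\end{itemize}
\end{prop}

\begin{prop}[see \S\ref{sec:lattice}]\label{prp:dense}
Under (HL), every complex equilibrium is a pointwise limit of periodic equilibria.
\end{prop}

\subsection{Forbidden values}

We first turn a barrier into a value that even approximate equilibria must avoid.

\begin{lem}\label{lem:gap}
There exist $0<\delta\le1$ and $0<s_i<a<t_i<1$ such that the following holds. If $0\le d'\le d$ and a bounded $u:V\to\R$ satisfies $\norm{d'\Delta u+g(u)}_\infty\le\delta$, then $u_i\notin\{s_i,t_i\}$ for all $i$. Under (HL) the numbers $s_i$ and $t_i$ do not depend on $i$.
\end{lem}

\begin{proof}
It suffices to treat one vertex $i$. Choose a barrier $U$ at $i$ for some coupling $d_1>d$ and write $s=U_i$. For $d/d_1<\lambda<1$ and $0<d'\le d$ we stretch it to
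\[
\widetilde U=s+\frac{\lambda d_1}{d'}(U-s).
\]
Then $d'\Delta\widetilde U=\lambda d_1\Delta U\le-\lambda g(U)$. For $j\ne i$ we have
\[
\widetilde U_j\ge U_j+\eta,\qquad\eta=(\lambda d_1/d-1)(\mu-a)>0.
\]
Since $g$ is concave and decreasing on $[\mu,\infty)$, it follows that
\[
[d'\Delta\widetilde U+g(\widetilde U)]_j\le
\begin{cases}(1-\lambda)g(s),&j=i,\\ g(\mu+\eta)-\lambda g(\mu),&j\ne i.\end{cases}
\]
Both bounds are negative when $\lambda$ is close to one. Fix such a $\lambda$ and choose $0<\delta\le1$ so that both are at most $-2\delta$.

Suppose that $u$ is bounded, that $d'\Delta u+g(u)\ge-\delta$ and that $u_i=s$. The case $d'=0$ is impossible, because $g(s)\le-2\delta$. For $d'>0$ we claim that $u\le\widetilde U$. Otherwise $M=\sup(u-\widetilde U)>0$, and for small $\epsilon>0$ there is a vertex $j$ with $u_j-\widetil U_j>M-\epsilon>0$. Then $j\ne i$ and $u_j>\widetilde U_j\ge\mu$, so that
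\[
\delta\le d'[\Delta(u-\widetilde U)]_j+g(u_j)-g(\widetilde U_j)\le d'D\epsilon ,
\]
which fails for small $\epsilon$. Thus $u\le\widetilde U$, with equality at $i$. This gives $[d'\Delta u+g(u)]_i\le-2\delta$, a contradiction.

By \eqref{eq:centred} we have $g(2\bar u-u)=2\beta-g(u)\ge-g(u)$. If $d'\Delta u+g(u)\le\delta$, the previous paragraph hence applies to $2\bar u-u$ and shows that $u_i\ne t:=2\bar u-s$. Finally, $t>a$ and $g(t)\ge-g(s)>0$, so $t<1$.
\end{proof}

\subsection{Counting}\label{sec:count}

\begin{proof}[Proof of Proposition \ref{prp:count}]
We take the constants from Lemma~\ref{lem:gap} and consider
\begin{equation}\label{eq:hom}
\tau\big(d'\Delta u+F(u)\big)+g(u)=0,\qquad0\le\tau\le1 .
\end{equation}
Let $u\in[-1,2]^n$ be a solution. No component equals $-1$ or $2$, since $g(-1)>2$, $g(2)<-2$ and $\delta\le1$. Lemma~\ref{lem:gap} shows that $u_i\notin\{s_i,t_i\}$; under (HL) we apply it to the periodic extension of $u$. Hence no solution lies on the boundary of a box $B_\sigma$.

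The set of $\tau$ for which every $B_\sigma$ contains a solution is therefore closed, and it contains $0$. For such $\tau$ we have $3^n$ distinct solutions. By B\'ezout's theorem they are simple and there are no others. The implicit function theorem now shows that this set of $\tau$ is also open. It thus contains $1$, which proves (i).

To prove (ii), suppose that $\norm v_\infty=|v_i|=1$ and $\norm{J(x)v}_\infty\le\delta/2$. The affine map
\[
F(u)=-\frac{u_i-x_i}{v_i}\,J(x)v
\]
satisfies the hypothesis of (i), since $x_i\in[0,1]$. The perturbed system has the solution $x$, and its Jacobian at $x$ annihilates $v$. This contradicts (i).
\end{proof}

We write $u^\sigma(d')$ for the equilibrium in $B_\sigma$. It is analytic in $d'$ and equals $\sigma$ at $d'=0$. Differentiating \eqref{eq:stat} gives
\begin{equation}\label{eq:ddot}
J(u^\sigma)\,\partial_{d'}u^\sigma=-\Delta u^\sigma,\qquad\norm{\partial_{d'}u^\sigma}_\infty\le2D/\delta .
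\end{equation}

\subsection{Passage to the lattice}\label{sec:lattice}

We now assume (HL). Let $|\cdot|$ be the maximum norm on $\Z^N$, choose $r\ge1$ with $w_{ij}=0$ for $|i-j|>r$, and put
\[
\norm v_\kappa=\sup_je^{-\kappa|j|}|v_j|.
\]
For bounded sequences in $\ell^\infty$, convergence in this norm is the same as pointwise convergence. We first show that an equilibrium depends only weakly on distant letters.

\begin{lem}\label{lem:local}
There exist $\kappa,C>0$ such that, for all $L$, all $0\le d'\le d$, all $L$-periodic words $\sigma,\sigma'$ and all $L$-periodic $v$,
\[
\norm v_\kappa\le\frac4\delta\norm{J(u^\sigma)v}_\kappa,\qquad
\norm{u^\sigma-u^{\sigma'}}_\kappa\le C\norm{\sigma-\sigma'}_\kappa .
\]
\end{lem}

\begin{proof}
On $\T_L$ the norm $\norm{\cdot}_\kappa$ is the maximum norm with weight $\exp(-\kappa\,\mathrm{dist}(j,L\Z^N))$. Conjugation by this weight changes $J$ by at most $dD(e^{\kappa r}-1)$ in operator norm. We choose $\kappa$ so that this is at most $\delta/4$. The first bound then follows from Proposition~\ref{prp:count}(ii).

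By \eqref{eq:ddot}, the difference $e=u^\sigma-u^{\sigma'}$ satisfies
\[
J(u^\sigma)\,\partial_{d'}e=-\Delta e-\big(g'(u^\sigma)-g'(u^{\sigma'})\big)\partial_{d'}u^{\sigma'}.
\]
Hence $\norm{\partial_{d'}e}_\kappa\le C'\norm e_\kappa$ with $C'$ independent of $L$, and Gronwall's inequality gives the second bound.
\end{proof}

It remains to exclude equilibria that are invisible on tori. For planar maps this is done in \cite{BLS} by pluripotential theory. Our argument is likewise based on polynomial convexity, but it uses only interpolation.

\begin{lem}\label{lem:interp}
For each $M>0$ there exists $C>0$ such that, for all $L$, all reduced polynomials $R$ in the $n=L^N$ variables of $\T_L$ and all $z\in\mathbb C^n$ with $\norm z_\infty\le M$,
\[
|R(z)|\le C^n\max_\sigma|R(u^\sigma)| .
\]
\end{lem}

\begin{proof}
Let $g[\cdot,\cdot]$ denote the divided difference of $g$. For an equilibrium $x$ on $\T_L$ put
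\[
\Lambda_x(z)=\det\Big(J(x)^{-1}\big(d\Delta+\mathrm{diag}(g[z_i,x_i])\big)\Big).
\]
This is a reduced polynomial with $\Lambda_x(x)=1$. It vanishes at every other equilibrium $x'$, where the matrix annihilates $x'-x$. The space of reduced polynomials has dimension $3^n$, so the $\Lambda_x$ form a basis and $R=\sum_xR(x)\Lambda_x$. By Proposition~\ref{prp:count}(ii) the matrix inside the determinant has norm at most some $C_1=C_1(M)$. Thus $|\Lambda_x(z)|\le C_1^n$, and we can take $C=3C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:dense}]
Let $K\subset[0,1]^{\Z^N}$ be the closure of the periodic equilibria. Let $u$ be a complex equilibrium and let $P$ be a polynomial in finitely many of the variables $z_j$.

For $k\ge1$ we rewrite $P^k$ by repeatedly applying the substitution
\[
z_j^3\ \mapsto\ (1+a)z_j^2-az_j+d[\Delta z]_j .
\]
This lowers the degree of the monomial concerned, so we arrive at a reduced polynomial $R_k$. It agrees with $P^k$ on all complex equilibria. If $z_j$ is given the weight $3^{|j|/r}$, the substitution does not increase the weighted degree. The weighted degree of $P^k$ is $O(k)$, so $R_k$ involves only variables with $|j|=O(\log k)$. These fit into a fundamental domain of $\T_L$ with $L=O(\log k)$. Lemma~\ref{lem:interp} gives
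\[
|P(u)|^k=|R_k(u)|\le C^{L^N}\max_K|P|^k .
\]
Since $L^N=o(k)$, letting $k\to\infty$ yields $|P(u)|\le\max_K|P|$.

Compact subsets of $\R^m$ are polynomially convex in $\mathbb C^m$. The restriction of $u$ to any finite set is therefore the restriction of an element of $K$. As $K$ is closed, we conclude that $u\in K$.
\end{proof}

\section{Equilibria above the threshold}\label{sec:above}

Our aim here is the following converse, after which we assemble the main results.

\begin{prop}[see \S\ref{sec:geom}]\label{prp:nec}
Assume (HF), let $d>0$ and suppose that all complex equilibria are real. Then every vertex carries a defect. In particular, $d\le d_*(a)$.
\end{prop}

In \S\ref{sec:states}--\S\ref{sec:geom} we assume the hypotheses of this proposition. In the centred variable $x=u-\bar u$, equation \eqref{eq:stat} reads
\begin{equation}\label{eq:h}
h_k(x_k)=\beta+d\sum_lw_{kl}x_l,
\end{equation}
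where $h_k(z)=z^3-\alpha_kz$ and $\alpha_k=\alpha-dD_k$.

\subsection{States with one low site}\label{sec:states}

We first show that each $h_k$ has two real critical points.

\begin{lem}\label{lem:trace}
We have $\alpha_k>0$ for all $k$.
\end{lem}

\begin{proof}
The sum of $x_k^2$ over all solutions of \eqref{eq:h}, with multiplicity, is the trace of multiplication by $x_k^2$ in the quotient algebra \cite{CLO}. We compute it in the basis $x_k^e\,\mathfrak m$, where $e\in\{0,1,2\}$ and $\mathfrak m$ is a reduced monomial in the other variables. For $e=0$ the diagonal entry is zero. For $e\in\{1,2\}$ we have
\[
x_k^{e+2}\mathfrak m=\alpha_kx_k^e\mathfrak m+\beta x_k^{e-1}\mathfrak m+d\sum_{l\neq k}w_{kl}x_k^{e-1}x_l\mathfrak m .
\]
Each monomial in the last sum is either reduced and different from $x_k^e\mathfrak m$, or reduces to terms of lower degree. The diagonal entry is hence $\alpha_k$, and the trace is $2\cdot3^{n-1}\alpha_k$. The trace is positive, because all solutions are real and the solution $u\equiv0$ has $x_k\neq0$.
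\end{proof}

Write $\gamma_k=\sqrt{\alpha_k/3}$. We call a real solution $x$ of \eqref{eq:h} an \emph{$i$-state} if $x_i\le-\gamma_i$, if $x_k\ge\gamma_k$ for $k\ne i$, and if
\begin{equation}\label{eq:weak}
h_k'(x_k)\,h_l'(x_l)\ge d^2w_{kl}w_{lk}\qquad\text{for all }k\ne l.
\end{equation}
Condition \eqref{eq:weak} is a weak form of stability.

\begin{lem}\label{lem:state}
For every $i\in V$ there is an $i$-state.
\end{lem}

\begin{proof}
For $\mathrm{Im}\,\zeta>0$ the roots of $h_k(z)=\zeta$ are simple and non-real, so they define three holomorphic functions of $\zeta$. Taking $\zeta$ large and imaginary shows that two of them take values in the upper half-plane, and that these start on opposite sides of the imaginary axis. A root $\xi+\ii\eta$ with $\eta>0$ satisfies
\begin{equation}\label{eq:imag}
(3\xi^2-\eta^2-\alpha_k)\eta=\mathrm{Im}\,\zeta>0 ,
\end{equation}
so that $|\xi|>\gamma_k$. We may thus denote the two functions by $\psi_k^\pm$, with $\pm\mathrm{Re}\,\psi_k^\pm>\gamma_k$. They grow like $|\zeta|^{1/3}$.

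For $0<\epsilon\le1$ consider the map with components
\[
x\mapsto\psi_k^\pm\Big(\beta+\ii\epsilon+d\sum_lw_{kl}x_l\Big),
\]
where we take the minus sign for $k=i$ and the plus sign otherwise. For a large $M$ that is independent of $\epsilon$, it sends the compact convex set $\{\mathrm{Im}\,x\ge0,\ \norm x_\infty\le M\}$ into itself. Brouwer's theorem gives a fixed point $\xi^\epsilon+\ii\eta^\epsilon$, and it has $\eta^\epsilon>0$.

Along a sequence $\epsilon\downarrow0$ these fixed points converge to a solution $x$ of \eqref{eq:h}, which is real by hypothesis. We may also assume that $\eta^\epsilon/\norm{\eta^\epsilon}_\infty$ converges to some $v\ge0$ with $v\neq0$. From \eqref{eq:imag} we obtain
\[
h_k'(x_k)v_k\ge d\sum_lw_{kl}v_l .
\]
Connectivity gives $v>0$. Multiplying $h_k'(x_k)v_k\ge dw_{kl}v_l$ by $h_l'(x_l)v_l\ge dw_{lk}v_k$ yields \eqref{eq:weak}.
\end{proof}

The next result compares one state with the reflection of another. The inequality behind it expresses the negative Schwarzian derivative of the cubic, familiar from interval dynamics \cite{Si}.

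\begin{lem}\label{lem:refl}
If $x$ is an $i$-state and $y$ is a $j$-state with $j\ne i$, then $x+y\ge0$.
\end{lem}

\begin{proof}
For distinct $p,q\ge\gamma_k$ the divided difference of $h_k$ satisfies
\begin{equation}\label{eq:schw}
h_k[p,q]>3(pq-\gamma_k^2)\ge\sqrt{h_k'(p)h_k'(q)},
\end{equation}
because $(pq-\gamma_k^2)^2-(p^2-\gamma_k^2)(q^2-\gamma_k^2)=\gamma_k^2(p-q)^2$.

Put $e=x+y$, so that $e_k>0$ for $k\notin\{i,j\}$. For $k\in\{i,j\}$ put $H_k=h_k[\,|x_k|,|y_k|\,]\ge0$. Adding the equations for $x$ and $y$, and using that $h_k$ is odd and $\beta\ge0$, we find
\[
H_ie_i\ge dw_{ij}e_j,\qquad H_je_j\ge dw_{ji}e_i .
\]
If one of $e_i,e_j$ is negative, then the corresponding $H_k$ is positive by \eqref{eq:schw}, so the other one is negative as well. Multiplying the two inequalities then gives $H_iH_j\le d^2w_{ij}w_{ji}$. However, \eqref{eq:schw} and \eqref{eq:weak} give $H_iH_j>d^2w_{ij}w_{ji}$.
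\end{proof}

\subsection{Geometry of the cubic}\label{sec:geom}

Write $G(z)=\alpha z-z^3$ and $m=\sqrt{\alpha/3}=\mu-\bar u$. For $0<z<m$ let $\hat z>m$ be the other positive point with $G(\hat z)=G(z)$. For $a=\frac12$ this is a parametrization of the curves used in \cite[\S3.3]{HMS}.

\begin{lem}\label{lem:hat}
We have $G(z)=z\hat z(z+\hat z)$, and $z\hat z$ is increasing on $(0,m)$.
\end{lem}

\begin{proof}
The roots of $G(\cdot)=G(z)$ are $z$, $\hat z$ and $-(z+\hat z)$. Vieta's formulas give the identity, together with $z\hat z=(z+\hat z)^2-\alpha$. The negative root moves to the left as the level $G(z)$ increases, so $z+\hat z$ is increasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:nec}]
Let $x$ be an $i$-state and put $u=\bar u+x$. Since $u$ is not constant, connectivity and the maximum principle give $0<u<1$. For $k\ne i$ we have $u_k>\bar u\ge a$, and hence $g(u_k)>0$. By (HF) the coupling cancels when we sum \eqref{eq:stat}, so that
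\begin{equation}\label{eq:sum}
-g(u_i)=\sum_{k\ne i}g(u_k)>0.
\end{equation}
In particular, $0<u_i<a$. It remains to prove that $x_k\ge m$ for all $k\ne i$.

Let $j\ne i$ minimize $x_k$ over $k\neq i$, and suppose that $x_j<m$. Choose a $j$-state $y$ and introduce the positive numbers
\[
p=x_j,\qquad q=-x_i,\qquad p'=-y_j,\qquad q'=y_i .
\]
Lemma~\ref{lem:refl} gives
\begin{equation}\label{eq:order}
p'\le p<m,\qquad q\le q'.
\end{equation}

Suppose first that $n=2$. The weights are then symmetric, and we can take $y$ to be $x$ with its components exchanged. Then \eqref{eq:order} gives $q\le p<m$, so $0\le h_k'(x_k)<dD_k=dw_{ij}$ at both vertices. This contradicts \eqref{eq:weak}.

Now let $n\ge3$. The sum in \eqref{eq:sum} has at least two terms. Applying it to $x$ and to $y$, and using \eqref{eq:centred} with $\beta\ge0$, we obtain
\[
G(p)<G(q),\qquad G(q')<G(p').
\]
The first inequality gives $p<q<\hat p$. Hence $q'>p'$ by \eqref{eq:order}, and the second inequality gives $q'>\widehat{p'}$.

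Put $w=dw_{ji}$. The equation for $x$ at the vertex $j$, together with the minimality of $x_j$, yields
\[
G(p)\le\beta+G(p)=d\sum_kw_{jk}(x_j-x_k)\le w(p+q).
\]
Thus $w>0$, and Lemma~\ref{lem:hat} gives $w>p\hat p$. The equation for $y$ at the same vertex yields
\[
G(p')\ge G(p')-\beta=d\sum_kw_{jk}(y_k-y_j)\ge w(p'+q').
\]
Using Lemma~\ref{lem:hat} again, we find $w<p'\widehat{p'}\le p\hat p$, which is a contradiction.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

We use two standard facts about a bounded operator $J$ on $\ell^\infty(V)$ for which $J+cI$ is positive for some $c$. Its spectral bound belongs to its spectrum. This bound is negative if and only if $J$ is invertible and $-J^{-1}$ is positive. Along a norm-continuous path of invertible operators of this type, stability is therefore both an open and a closed condition. It hence holds everywhere on the path or nowhere.

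\begin{proof}[Proof of Theorem \ref{thm:fin}]
Item (i) follows from Proposition~\ref{prp:count}. By the remark above, stability can be read off at $d=0$. For $d>d_*$, item (ii) follows from Proposition~\ref{prp:nec} and B\'ezout's theorem. If there were $3^n$ equilibria at $d=d_*$, they would be simple and would persist for larger $d$, which we have just excluded.

For (iii), let $\nu(f)$ be the number of solutions of
\[
d\Delta u+g(u)+\ii f\mathbf 1=0
\]
with $\mathrm{Im}\,u_k>0$ for all $k$, counted with multiplicity. For $f>0$ no solution has $\mathrm{Im}\,u\ge0$ and $\mathrm{Im}\,u_k=0$, as the imaginary part of the $k$-th equation shows. Thus $\nu$ is constant on $(0,\infty)$. As $f\to\infty$, the rescaled solutions $z=f^{-1/3}u$ converge to the solutions of $z_k^3=\ii$, so $\nu=2^n$. A stable equilibrium $x$ continues to a solution
\[
x-\ii fJ(x)^{-1}\mathbf 1+O(f^2),
\]
whose imaginary part is positive for small $f>0$. There are hence at most $2^n$ such $x$.
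\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lat}]
Let $d<d_*$. Periodic words are dense, and any two of them have a common period. By Lemma~\ref{lem:local}, the map $\sigma\mapsto u^\sigma$ thus extends continuously to all words. The extension commutes with translations. It is injective, because Lemma~\ref{lem:gap} ensures that $u_i^\sigma\in I_i^{\sigma_i}$. Its image is compact and contains all periodic equilibria, so by Proposition~\ref{prp:dense} it contains all complex equilibria. A continuous bijection between compact metric spaces is a homeomorphism.

Given $u\in\mathcal E$ and a bounded sequence, we approximate both pointwise by periodic ones with common periods, without increasing the $\ell^\infty$-norm of the sequence. The first bound in Lemma~\ref{lem:local} passes to the limit and shows that $J(u)$ is injective. Solving the periodic problems and taking a pointwise limit shows that $J(u)$ is surjective, with $\norm{J(u)^{-1}}_\infty\le2/\delta$. By \eqref{eq:ddot}, each $u^\sigma$ is Lipschitz continuous in $d$ with values in $\ell^\infty$. Stability can hence be read off at $d=0$, which completes (i).

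For (ii), suppose that for some $d>0$ all $L$-periodic complex equilibria are real, along a sequence $L\to\infty$. Proposition~\ref{prp:nec} gives defects at the origin of these tori. A subsequence converges pointwise to an equilibrium $U$ with $U_0\le a$ and $U_j\ge\mu$ for $j\ne0$. Since $g(U_0)=-d[\Delta U]_0<0$, we have $0<U_0<a$. Thus $U$ is a defect and $d\le d_*$. The counting statement follows from B\'ezout's theorem, and a conjugacy would preserve the number of $L$-periodic points.

At $d=d_*$ all periodic complex equilibria are real, by continuity. If the inverses of $J$ were uniformly bounded, there would be $3^{L^N}$ distinct equilibria on each $\T_L$. The implicit function theorem would continue them, as distinct equilibria, to a coupling $d_*+\epsilon$ with $\epsilon>0$ independent of $L$. This contradicts (ii) and proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:bnd}]
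If every vertex carries a defect, then $d\le d_*$ by definition. Conversely, for $d\le d_*$ all complex equilibria on $V$, or on each torus, are real. Proposition~\ref{prp:nec} and the limit taken in the previous proof then provide the defects. This proves (i).

The vector with $U_i=a/2$ and $U_j=1$ elsewhere is a barrier when $dD_i\le a^2/4$. If the weights are symmetric, we can lower $U_j$ slightly at one neighbour $j$ of $i$. The inequalities at $i$ and $j$ are then strict, while those at the other vertices hold for every $d$. This gives the lower bounds in (ii).

For the upper bound, take a barrier $U$ at a vertex with $D_i=D$, and put $s=U_i$ and $v=\inf_{j\ne i}U_j$. We have $[\Delta U]_i\ge D(v-s)$ and $[\Delta U]_j\ge D(s-U_j)$ for $j\ne i$. Hence
\[
dD(v-s)+g(s)\le0,\qquad dD(s-v)+g(v)\le0 .
\]
Thus $(s,v)$ is a barrier for \eqref{eq:two} with coupling $dD/2$. By Theorem~\ref{thm:fin} and the result of \cite{HMS} quoted in the introduction, the threshold of that network is $d_-(a)$. It follows that $dD\le2d_-(a)$.

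For (iii), note that a pointwise limit of defects along a convergent sequence of parameters is again a defect. Together with (i) and (ii), this gives upper semicontinuity. If $d<d_*$, a small change of $a$ and the weights amounts to a perturbation $F$ that is allowed in Proposition~\ref{prp:count}(i), uniformly in $L$. All complex equilibria on $V$, or on each torus, therefore remain real. Hence $d$ does not exceed the perturbed threshold, which gives lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:henon}]
A compact invariant set of a diffeomorphism is hyperbolic if and only if the linearized recurrences along its orbits have uniformly bounded inverses on $\ell^\infty$; see \cite[\S7.6]{He}. The first statement thus follows from Theorem~\ref{thm:lat}.

By \cite[Thm.~10.1]{BLS}, a real H\'enon map of degree three has entropy $\log3$ on $\R^2$ if and only if all its complex periodic points are real. We have shown that this holds for $d\le d_*$ and fails for $d>d_*$.
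\end{proof}

\end{document}
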